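\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}
\newtheorem{remark}{Remark}

\newcommand{\IQ}{\mathbb Q}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\IR}{\mathbb R}
\newcommand{\IC}{\mathbb C}
\newcommand{\Qbar}{\overline{\IQ}}
\newcommand{\N}{\mathcal N}
\newcommand{\Os}{\mathcal O}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fl}{\mathfrak l}
\newcommand{\house}[1]{\overline{\vert #1\vert}}
\newcommand{\Nh}{\N_{\house{\cdot}}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}

\title[The joint spectrum of Northcott numbers]{The joint spectrum of Northcott numbers and optimal gaps for the house}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

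\begin{abstract}
Pazuki, Technau and Widmer showed that each $t>1$ is the Northcott number, for the house, of the ring of integers of a field, and they exhibited three ways in which the house can behave near $t$. We prove the following.
\begin{enumerate}
\item Between $t$ and $\min\{t^2,t+1\}$ the houses of the irrational integers of a field can be prescribed freely, up to arbitrarily small errors, and this range is optimal. At the same time, the Northcott numbers of the field and of its ring of integers for the Weil height can be any numbers $0\le a\le b\le\log t$.
\item For every weight $\gamma<1$, the three corresponding $\gamma$-weighted Northcott numbers obey only the trivial inequalities. This answers a question of Okazaki and Sano.
\item Every $T>4$ is the Julia Robinson number of the ring of integers of a totally real field that has the isolation property of Vidaux and Videla.
\end{enumerate}
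\end{abstract}

\maketitle

\section{Introduction}

This article asks how freely the small elements of a field of algebraic numbers can be prescribed. We measure size by the logarithmic Weil height $h(\cdot)$ and by the house $\house{\cdot}$, the largest modulus of a conjugate. The basic invariant is due to Vidaux and Videla \cite{VV16} and, in the following generality, to Pazuki, Technau and Widmer \cite{PTW}.

\begin{definition}
Let $S\subset\Qbar$ and $f:\Qbar\to[0,\infty)$. The \emph{Northcott number} $\N_f(S)\in[0,\infty]$ is the infimum of those $X$ for which infinitely many $\alpha\in S$ satisfy $f(\alpha)<X$. We write $\Sigma(S)$ for the set of real numbers that are limits of the houses of pairwise distinct elements of $S$.
\end{definition}

Thus $\Nh(S)=\inf\Sigma(S)$. For a field $K\subset\Qbar$ with ring of integers $\Os_K$ one has the trivial inequalities
\begin{equation}\label{trivial}
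0\le \N_h(K)\le\N_h(\Os_K)\le\log\Nh(\Os_K).
\end{equation}

The main result of \cite{PTW}, their Theorem 1, provides for every $t>1$ three fields with $\Nh(\Os_K)=t$. In case (a), infinitely many integers have house below $t$. In cases (b) and (c), only finitely many have house at most $t$. In case (b) the set $\Sigma(\Os_K)$ misses some interval $(t,M)$, and in case (c) it accumulates at $t$. For the Weil height, \cite[Theorem 3]{PTW} prescribes $\N_h(K)$ and $\N_h(\Os_K)$ up to a factor $2$. Okazaki and Sano \cite[Theorem 1.3]{OS} then realised every positive value of $\N_h(K)$, using fields for which the other two numbers in \eqref{trivial} were left undetermined.

Our first result prescribes all three numbers, together with the complete list of integers of small house.

\begin{theorem}\label{thm:main}
Let $\tau>1$ and $M=\min\{\tau^2,\tau+1\}$. Let $(s_i)_i$ be any sequence in $(\tau,M)$, and let $(\epsilon_i)_i$ be positive numbers tending to $0$. Put $t=\liminf s_i$, and let $0\le a\le b\le\log t$. Then there is a field $K\subset\Qbar$ with the following properties.
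\begin{enumerate}
\item[(i)] $\N_h(K)=a$, $\N_h(\Os_K)=b$ and $\Nh(\Os_K)=t$.
\item[(ii)] The irrational elements of $\Os_K$ of house at most $M$ can be listed without repetition as $\pm\theta_1,\pm\theta_2,\ldots$, where $\house{\theta_i}$ differs from $s_i$ by less than $\epsilon_i$.
\end{enumerate}
\end{theorem}

Case (a) is recovered by letting $s_i$ increase to $t$. Taking $\tau=t$ gives a classification that contains (b) and (c): as $K$ runs over the fields with $\Nh(\Os_K)=t$, the set $\Sigma(\Os_K)\cap[t,M)$ runs over all relatively closed subsets of $[t,M)$ that contain $t$. In particular, (b) holds with $M=\min\{t^2,t+1\}$. By Lemma \ref{lem:forced} below, no ring with Northcott number $t$ admits a larger $M$.

Next we consider the setting of Julia Robinson's work on undecidability \cite{JR}. Let $\Os$ be a ring of totally real algebraic integers, and let $\Os^+$ be its set of totally positive elements. The number $T=\Nh(\Os^+)$ is the Julia Robinson number of $\Os$. The ring has property (JR) if infinitely many elements of $\Os^+$ have house below $T$. It has the isolation property if (JR) fails and $\Sigma(\Os^+)$ misses some interval $(T,M)$.

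Vidaux and Videla \cite{VV15} introduced the latter property and found rings that have it. As noted in \cite{PTW}, their rings were not known to be rings of integers of fields. Gillibert and Ranieri \cite{GR} realised infinitely many values of $T$ by rings of integers. Very recently Okazaki \cite{Oka} realised every $T\ge4$, with and without (JR), and even by Galois extensions of $\IQ$. His construction does not yield a gap above $T$. We can prescribe the houses in a whole interval above $T$.

\begin{theorem}\label{thm:real}
Let $4<T<M$, and suppose that one of the following holds:
\[
\textup{(A)}\ \ M\le(T-2)^2\ \text{ and }\ M<\lfloor T\rfloor+1;\qquad
\textup{(B)}\ \ T\ge7\ \text{ and }\ M=T+1.
\]
Let $(s_i)_i$ be any sequence in $(T,M)$, and let $(\epsilon_i)_i$ be positive numbers. Then there is a totally real field $K$ for which the irrational elements of $\Os_K^+$ of house at most $M$ form a disjoint union $X_1\cup X_2\cup\cdots$, where $X_i$ consists of one or two numbers whose houses differ from $s_i$ by less than $\epsilon_i$.
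\end{theorem}

Letting $s_i$ decrease to $T$, with $\epsilon_i<s_i-T$, we see that \emph{every $T>4$ is the Julia Robinson number of a ring $\Os_K$ with the isolation property}. This is false for $T=4$, by Remark \ref{rem:end}. By Lemma \ref{lem:forced} the gap never extends beyond $\min\{(T-2)^2,T+1\}$, so our range is optimal for $T<2+\sqrt5$ and for $T\ge7$. We have not determined the optimal gap for the remaining $T$. Our method also does not produce Galois extensions.

We turn to the weighted heights
\[
h_\gamma(\alpha)=(\deg\alpha)^\gamma h(\alpha),\qquad
\hbar_\gamma(\alpha)=(\deg\alpha)^\gamma\log\max\{1,\house{\alpha}\},
\]
where $\deg\alpha=[\IQ(\alpha):\IQ]$. The following problem is \cite[Question 4.4(3)]{OS}.

\begin{question}[Okazaki, Sano]\label{q}
Let $\gamma\le1$. Does every triple $0\le c_1\le c_2\le c_3$ occur as $(\N_{h_\gamma}(K),\N_{h_\gamma}(\Os_K),\N_{\hbar_\gamma}(\Os_K))$ for a field $K\subset\Qbar$?
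\end{question}

For $\gamma=1$ the answer is no. Indeed, $h_1(\alpha)\ge\log2$ for non-integral $\alpha$, so $c_1<\log 2$ forces $c_1=c_2$. This is the only exceptional weight.

\begin{theorem}\label{thm:weighted}
Let $\gamma<1$ be real, and let $0\le c_1\le c_2\le c_3\le\infty$. Then there is a field $K\subset\Qbar$ with
\[
\N_{h_\gamma}(K)=c_1,\qquad \N_{h_\gamma}(\Os_K)=c_2,\qquad \N_{\hbar_\gamma}(\Os_K)=c_3.
\]
\end{theorem}

Finally, we determine the Northcott numbers of the fields in \cite[Theorem 3]{PTW}, where they were shown to lie in $[t,2t]$.

\begin{theorem}\label{thm:exact}
Let $t>0$, and let $p_i,d_i$ be primes such that the $p_i$ increase strictly and $(\log p_i)/d_i\to2t$. If $L$ is generated over a number field by roots $p_i^{1/d_i}$, one for each $i$, then $\N_h(L)=\N_h(\Os_L)=2t$.
\end{theorem}

All our fields are towers of highly ramified extensions $k(\theta)/k$. The guiding principle is that a small element of such an extension is a rational function of $\theta$ of small degree. For radical extensions, Proposition \ref{prop:radical} gives an asymptotically sharp form of this principle, which leads to Theorems \ref{thm:main}, \ref{thm:weighted} and \ref{thm:exact}. For Theorem \ref{thm:real} we use a softer form, Proposition \ref{prop:curve}, which requires only a large discriminant.

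\section{Notation and basic facts on heights and Northcott numbers}

For a number field $k$ we write $\Hom(k)$ for its set of embeddings into $\IC$. For a place $v$ of $k$ let $|\cdot|_v$ extend the usual or a $p$-adic absolute value of $\IQ$, and fix an extension of it to $\Qbar$. With $n_v=[k_v:\IQ_v]/[k:\IQ]$, the height of a projective point over $k$ is
\[
h(x_1:\cdots:x_r)=\sum_v n_v\log\max_i|x_i|_v,
\]
and $h(\alpha)=h(1:\alpha)$. Non-zero algebraic integers satisfy $h(\alpha)\le\log\house{\alpha}$. As in \cite{PTW} we put $\delta_f(S)=\inf\{f(\alpha);\ \alpha\in S\}$.

\begin{lemma}[{\cite[Lemma 6]{PTW}}]\label{lem:tower}
Let $A$ be the union of sets $A_0\subset A_1\subset\cdots$ with $\N_f(A_i)=\infty$ for all $i$. Then $\N_f(A)=\liminf_i\delta_f(A_i\setminus A_{i-1})$.
\end{lemma}

By Northcott's theorem the hypothesis holds for $h_\gamma$ on number fields, and for $\hbar_\gamma$ on their rings of integers.

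The next lemma is a form of Silverman's inequality \cite{Sil}. We write $D_{L/k}$ for the relative discriminant and $N(\cdot)$ for the absolute norm of an ideal.

\begin{lemma}\label{lem:silverman}
If $\omega_1,\ldots,\omega_d$ is a basis of an extension $L/k$ of number fields, then
\[
h(\omega_1:\cdots:\omega_d)\ge\frac{\log N(D_{L/k})}{2[L:\IQ]}-\frac{\log d}{2}.
\]
\end{lemma}

\begin{proof}
Let $\mathfrak a$ be the fractional ideal of $L$ generated by the $\omega_i$. The discriminant $\Delta\ne0$ of the basis lies in $N_{L/k}(\mathfrak a)^2D_{L/k}$, as one sees by localising at each prime of $k$. With Hadamard's inequality we get
\[
N(\mathfrak a)^2N(D_{L/k})\le|N_{k/\IQ}(\Delta)|\le d^{[L:\IQ]}\prod_{\sigma\in\Hom(L)}\max_i|\sigma(\omega_i)|^2.
\]
Now divide by $N(\mathfrak a)^2$ and take logarithms.
\end{proof}

\begin{lemma}\label{lem:cramer}
Suppose a homogeneous linear system over $\Qbar$ in $r$ unknowns has a one-dimensional solution space, and that each equation has projective height at most $B$. Then its non-zero solutions have projective height at most $rB+\log r!$.
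\end{lemma}

\begin{proof}
The signed maximal minors of $r-1$ independent equations form a solution. Expand these minors and estimate them at each place.
\end{proof}

We now record the limit values that cannot be avoided.

\begin{lemma}\label{lem:forced}
Let $\Os$ be a ring of algebraic integers containing $1$.
\begin{enumerate}
\item[(i)] If $t=\Nh(\Os)\in(1,\infty)$, then $\Sigma(\Os)$ meets $(t,\min\{t^2,t+1\}]$.
\item[(ii)] If $\Os$ is totally real and $T=\Nh(\Os^+)\in(4,\infty)$, then $\Sigma(\Os^+)$ contains $(T-2)^2$ and $T+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take distinct $\alpha_i\in\Os$ with $\house{\alpha_i}\to t$. Their squares give $t^2\in\Sigma(\Os)$. By the parallelogram law, one of $\alpha_i\pm1$ has house between $(\house{\alpha_i}^{\,2}+1)^{1/2}$ and $\house{\alpha_i}+1$. So $\Sigma(\Os)$ also meets $(t,t+1]$.

(ii) Take distinct $\alpha_i\in\Os^+$ with $\house{\alpha_i}\to T$, and consider $(\alpha_i-2)^2$ and $\alpha_i+1$.
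\end{proof}

\begin{remark}\label{rem:end}
There is no gap at the endpoints. If the houses of $\alpha_i\in\Os$ decrease strictly to $1$, then the powers $\alpha_i^n$ give $\Sigma(\Os)=[1,\infty)$. So case \textup{(b)} cannot occur for $t=1$, contrary to a remark following \cite[Theorem 1]{PTW}.

Similarly, if $T=4$ and \textup{(JR)} fails, there are $\alpha_i\in\Os^+$ of house $2+2\cosh\eta_i$ with $0<\eta_i\to0$. Define $C_n\in\IZ[x]$ by $C_n(z+z^{-1})=z^n+z^{-n}$. Then $2+C_n(\alpha_i-2)\in\Os^+$ has house $2+2\cosh(n\eta_i)$, and so $\Sigma(\Os^+)=[4,\infty)$.
\end{remark}

\section{A lower bound for the height in radical extensions}

Throughout this section $k$ is a number field, $d$ is a prime, $u\in k^*$, and $S$ is a non-empty set of prime ideals $\fp\nmid d$ of $k$ with $\ord_\fp(u)=1$. Let $\theta^d=u$, so that $[k(\theta):k]=d$ by Eisenstein's criterion. Let $\zeta$ be a primitive $d$-th root of unity. We put $\theta_j=\zeta^j\theta$ for $1\le j\le d$, and write $\beta_j$ for the corresponding conjugates over $k$ of an element $\beta\in k(\theta)$. Set
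\[
\lambda=\frac{1}{d[k:\IQ]}\sum_{\fp\in S}\log N(\fp)-\frac{\log d}{d-1}.
\]

Applied to the powers of $\beta\notin k$, Lemma \ref{lem:silverman} gives $h(\beta)\ge\lambda/2$. Dubickas \cite{Dub} improved Silverman's bound for certain pure fields, by a factor that tends to $1$ as $d$ grows. We gain asymptotically a factor $2$ by using bases that are linear in $\beta$. The last step of the proof is the familiar argument for blocks in a Pad\'e table.

\begin{proposition}\label{prop:radical}
For each $\beta\in k(\theta)\setminus k$ there are an integer $1\le n\le d/2$ and polynomials $P,Q\in k[x]$ of degree at most $n$ such that
\[
\beta=P(\theta)/Q(\theta)\qquad\text{and}\qquad h(\beta)\ge n\left(1-\frac nd\right)\lambda.
\]
In particular, if $\lambda>0$, then $h(\beta)\ge(1-1/d)\lambda$ and $n\le2h(\beta)/\lambda$.
\end{proposition}

\begin{proof}
For $0\le r\le d$ let $W_r$ be the determinant with rows
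\[
(1,\theta_j,\ldots,\theta_j^{r-1},\ \beta_j,\beta_j\theta_j,\ldots,\beta_j\theta_j^{d-r-1})\qquad(1\le j\le d).
\]
Then $W_r^2\in k$. Put
\[
\nu=\binom r2+\binom{d-r}2=\binom d2-r(d-r),\qquad M_v=\prod_j\max\{1,|\beta_j|_v\},
\]
so that $\sum_vn_v\log M_v=dh(\beta)$. We claim that
\[
|W_r|_v\le|\theta|_v^{\nu}\,M_v\cdot
\begin{cases}
d^{d/2}&\text{if $v$ is archimedean},\\
|d|_v^{\nu/(d-1)}&\text{if $v$ is finite},\\
|\theta|_v^{r(d-r)}&\text{if $v\in S$}.
\end{cases}
\]
Note that $W_r/\theta^\nu$ is the same determinant with $\zeta^j$ in place of $\theta_j$. Hadamard's inequality gives the first bound. For the second, use the Laplace expansion along the first $r$ columns. Each term is a product of some of the $\beta_j$ and of two Vandermonde determinants. The latter contribute $\nu$ differences of distinct $d$-th roots of unity, each of absolute value $|d|_v^{1/(d-1)}$.

For the third bound let $\Os_v\subset k$ be the valuation ring of $v\in S$. As $x^d-u$ is Eisenstein, the integral closure of $\Os_v$ in $k(\theta)$ is the discrete valuation ring $\Os_v[\theta]$. Put $\xi=1$ if $\beta$ lies in this ring, and $\xi=1/\beta$ otherwise. Then all $\xi\theta^i$ and $\xi\beta\theta^i$ lie in $\Os_v[\theta]$. Hence $N_{k(\theta)/k}(\xi)W_r$ is an $\Os_v$-multiple of the Vandermonde determinant $W_d$. Since $|N_{k(\theta)/k}(\xi)|_v=1/M_v$ and $|W_d|_v=|\theta|_v^{d(d-1)/2}$, the claim follows.

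Suppose $W_r\ne0$. We apply the product formula to $W_r^2$, $u$ and $d$. Since $d/2-\nu/(d-1)=r(d-r)/(d-1)$, this gives
\begin{equation}\label{eq:key}
dh(\beta)\ge r(d-r)\lambda.
\end{equation}

Let $n$ be the largest value of $\min\{r,d-r\}$ with $W_r\ne0$; it exists because $W_d\ne0$. The height bound follows from \eqref{eq:key}, and it remains to find $P$ and $Q$. If $2n+2>d$, they come from a linear dependence between the $\theta^i$ and $\beta\theta^i$ with $0\le i\le n$.

Otherwise, for each $r$ with $n<r<d-n$, the vanishing of $W_r$ gives $P_r,Q_r\in k[x]$ with $Q_r\ne0$, $\deg P_r<r$, $\deg Q_r<d-r$ and $P_r(\theta)=\beta Q_r(\theta)$. For consecutive such indices, $P_rQ_{r+1}-P_{r+1}Q_r$ vanishes at $\theta$ and has degree less than $d$, so it is zero. Thus $P_r/Q_r$ does not depend on $r$. Write it as $P/Q$ in lowest terms. The choice $r=n+1$ shows $\deg P\le n$, and $r=d-n-1$ shows $\deg Q\le n$. Finally, $n\ge1$ since $\beta\notin k$.
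\end{proof}

For the house we use the orthogonality of roots of unity, as in \cite[Exemple 4.6]{GaRe} and \cite{PTW}.

\begin{lemma}\label{lem:coeff}
Suppose that $u\Os_k=\prod_{\fp\in S}\fp$. Let $\beta=\sum_{i=0}^nb_i\theta^i$ be an algebraic integer, where $b_i\in k$ and $n<d$. Then $\house{b_i\theta^i}\le\house{\beta}$, and $db_i$ is integral. If $n<d-1$ and $d$ is unramified in $\IQ(b_i)$, then $b_i$ is integral.
\end{lemma}

\begin{proof}
We have $db_i\theta^i=\sum_j\zeta^{-ij}\beta_j$. This gives the bound for the house and shows that $db_i\theta^i$ is integral. Lagrange interpolation of $\sum_ib_i\theta^ix^i$ at $n+1$ of the points $\zeta^j$ shows that $(1-\zeta)^nb_i\theta^i$ is integral as well.

For $\fp\in S$ we get $\ord_\fp(b_i)\ge-i/d>-1$, so $b_i$ is $\fp$-integral. At all other primes $\theta$ is a unit. Hence $db_i$ and $(1-\zeta)^nb_i$ are integral. The last assertion follows since $(1-\zeta)^n$ is a unit away from $d$ and has $d$-adic valuation $n/(d-1)<1$.
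\end{proof}

\section{Three types of extensions}

Each of the three Northcott numbers will be controlled by its own type of extension. The generators of the first type were used in \cite{OS}, and those of the third type in \cite{PTW}.

\begin{proposition}\label{prop:types}
Fix a number field $k$, a prime $m$, and a type $j\in\{1,2,3\}$. Let $d\to\infty$ through the primes, and let $H=H(d)>0$ satisfy $dH/\log d\to\infty$. Put $D=md$ if $j=2$, and $D=d$ otherwise. For all large $d$ there is a number $\theta$, of degree $D$ over both $\IQ$ and $k$, such that $L=k(\theta)$ satisfies
\begin{equation}\label{eq:types}
h(\theta)=(1+o(1))H,\qquad\delta_h(L\setminus k)=(1+o(1))H,
\end{equation}
and the following holds.
\begin{enumerate}
\item If $j=1$, then $h(\beta)\ge mH$ for all $\beta\in\Os_L\setminus k$.
\item If $j=2$, then $\theta$ is integral, and $\log\house{\beta}\ge mH$ for all $\beta\in\Os_L\setminus k$. Moreover, $h(\beta)\ge[L:k(\beta)]H/3$ for all $\beta\in L\setminus k$.
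\item If $j=3$, then $\theta=p^{1/d}$ for a prime $p\in[e^{dH},2e^{dH}]$.
\end{enumerate}
\end{proposition}

\begin{proof}
Implied constants may depend on $k$ and $m$. Put $X=e^{DH}$, which grows faster than any power of $d$. Let $p$ be a prime in $[X,2X]$. For large $d$, the primes $p$ and $d$ are distinct and unramified in $k$. In each application of the previous section, $S$ will be the set of primes above $p$, and
\[
\lambda=\frac{\log p}{D}-\frac{\log d}{d-1}=(1+o(1))H.
\]

\noindent\emph{Type 3.} Take $\theta=p^{1/d}$ and apply Proposition \ref{prop:radical}.

\medskip
\noindent\emph{Type 2.} Let $u$ be a root of $g=x^m-px^{m-1}-p$, and let $\theta^d=u$. The polynomial $g(x^d)$ is Eisenstein at each prime of $k$ above $p$. So $[L:k]=D$, and these primes are totally ramified in $L$. In $k'=k(u)$ the ideal $(u)$ is the product of the primes above $p$. The Mahler measure of $g$ lies between $p$ and $3p$, so $h(\theta)=(1+o(1))H$.

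Let $\beta\in L\setminus k$ and $e=[k(\beta):k]$. Total ramification gives $N(D_{k(\beta)/k})\ge p^{(e-1)[k:\IQ]}$. Lemma \ref{lem:silverman}, applied to $1,\beta,\ldots,\beta^{e-1}$, yields
\[
h(\beta)\ge\frac{\log p}{2e}-\frac{\log e}{2(e-1)}\ge\frac{\log p-2\log D}{2e}\ge\frac{DH}{3e}.
\]
This is the last assertion of (2). In particular,
\begin{equation}\label{eq:kprime}
\delta_h(k'\setminus k)\ge dH/3.
\end{equation}
Together with Proposition \ref{prop:radical} for $L/k'$, this proves \eqref{eq:types}.

Now suppose $\beta\in\Os_L\setminus k$ and $\log\house{\beta}<mH$. By \eqref{eq:kprime} we have $\beta\notin k'$. So $\beta=\sum_{i=0}^nb_i\theta^i$ with $b_i\in k'$, $b_n\ne0$ and $1\le n<d$. The moduli of the conjugates of $\theta$ have geometric mean $p^{1/D}\ge e^H$, and $db_n$ is integral by Lemma \ref{lem:coeff}. Hence
\[
e^{nH}/d\le\house{b_n\theta^n}\le\house{\beta}<e^{mH},
\]
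and thus $n=o(d)$. It follows that
\[
h(b_n)\le h(b_n\theta^n)+nh(\theta)\le\log d+mH+nh(\theta)=o(dH).
\]
So $b_n\in k$ by \eqref{eq:kprime}, and then $b_n\in\Os_k$ by Lemma \ref{lem:coeff}. Choose $\sigma\in\Hom(k)$ with $|\sigma(b_n)|\ge1$. Since $g(p)<0$, the polynomial $g(x^d)$ has a real root larger than $p^{1/d}$. As it is irreducible over $\sigma(k)$, we can extend $\sigma$ by sending $\theta$ to this root. Then $\house{b_n\theta^n}>p^{1/d}\ge e^{mH}$, a contradiction.

\medskip
\noindent\emph{Type 1.} Fix a prime $q\in(X/2,X)$ and let $\theta^d=p/q$. Proposition \ref{prop:radical} gives \eqref{eq:types} for every choice of $p$. We show that (1) fails for at most $X^{o(1)}$ choices. This suffices, as $[X,2X]$ contains $\gg X/\log X$ primes.

Suppose $\beta\in\Os_L\setminus k$ and $h(\beta)<mH$. By Proposition \ref{prop:radical} we have $\beta=P(\theta)/Q(\theta)$ with coprime $P,Q\in k[x]$, where $n=\max\{\deg P,\deg Q\}$ lies in $[1,3m]$. Consider the linear equations
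\[
P^*(\theta_l)=\beta_lQ^*(\theta_l)\qquad(1\le l\le 2n+1)
\]
for polynomials $P^*,Q^*$ of degree at most $n$. For any solution, $P^*Q-PQ^*$ has $2n+1$ zeros and hence vanishes. So every solution is a constant multiple of $(P,Q)$. By Lemma \ref{lem:cramer}, the coefficient vector of $(P,Q)$ has projective height $O(H+1)$.

We make one coefficient equal to $1$ and then clear denominators. Now $P,Q\in\Os_k[x]$, and all their coefficients have house at most $e^{O(H+1)}=X^{o(1)}$. There are only $X^{o(1)}$ such pairs. We fix one, and count the primes $p$ for which $\beta=P(\theta)/Q(\theta)$ is integral.

The leading coefficients of $P$ and $Q$ have norm of modulus less than $q$, so they are coprime to $q$. For $v\mid q$ we therefore have $|\beta|_v=|\theta|_v^{\deg P-\deg Q}$, and $|\theta|_v>1$. Hence $\deg Q=n\ge1$. The resultant $\rho\in\Os_k\setminus\{0\}$ of $P$ and $Q$ can be written as $UP+VQ$ with $U,V\in\Os_k[x]$. Thus
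\begin{equation}\label{eq:res}
\rho/Q(\theta)=U(\theta)\beta+V(\theta)
\end{equation}
is integral away from $q$. Define $G\in\IZ[y]$ by
\[
G(x^d)=\prod_{\sigma\in\Hom(k)}\prod_{l=1}^d\sigma(Q)(\zeta^lx).
\]
This polynomial does not depend on $p$. It has degree $n[k:\IQ]$, its leading coefficient is coprime to $q$, and $N_{L/\IQ}(Q(\theta))=G(p/q)$. So $q^{\deg G}G(p/q)$ is an integer coprime to $q$, and by \eqref{eq:res} it divides $N_{k/\IQ}(\rho)^d$.

We have $|N_{k/\IQ}(\rho)|\le e^{O(H+1)}$. If $H\ge1$, then $|N_{k/\IQ}(\rho)|^d\le X^{O(1)}$, and this number has $X^{o(1)}$ divisors. If $H<1$, then $N_{k/\IQ}(\rho)$ is bounded, and its $d$-th power has $d^{O(1)}=X^{o(1)}$ divisors. Each divisor accounts for at most $\deg G$ values of $p$, and the count is complete.
\end{proof}

\section{Proofs of Theorem \ref{thm:main}, Theorem \ref{thm:weighted} and Theorem \ref{thm:exact}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
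Choose positive sequences $a_i\to a$ and $b_i\to b$. Starting from $\IQ$, we build a tower of number fields with union $K$. In round $i$ we apply Proposition \ref{prop:types} three times in succession, with types $1,2,3$ and with the constant values $H=a_i$, $b_i$, $\log s_i$ respectively. In each step $L/k$ we take $m$ with $mH>\max\{i,\log M\}$. We then take $d$ so large that $h(\theta)$ and $\delta_h(L\setminus k)$ are within $1/i$ of $H$.

Since $a\le b\le\liminf\log s_i$, Lemma \ref{lem:tower} gives $\N_h(K)=a$. The new integers in a step of type 1 have height at least $i$, while in the other steps $\theta$ is integral. Hence $\N_h(\Os_K)=b$.

The steps of types 1 and 2 add no integer of house at most $M$. Let $\theta_i=p^{1/d}$ be the generator of type 3 in round $i$, and put $r=\house{\theta_i}$. We take $d$ so large that
\[
s_i\le r<\min\{M,s_i+\epsilon_i\},\qquad r\cos(\pi/d)>\tau,\qquad \tau^{d-1}>dM.
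\]
We claim that this step adds only $\pm\theta_i$ to the integers of house at most $M$. By induction we may assume that all irrational integers of its base field $k$ have house greater than $\tau$. The argument refines the proof of \cite[Theorem 1(b)]{PTW}.

Let $\beta=\sum_{l=0}^nw_l\theta_i^l$ be integral with $\house{\beta}\le M$, where $w_l\in k$, $w_n\ne0$ and $1\le n<d$. Lemma \ref{lem:coeff} gives $r^n/d\le M$, so $n<d-1$. By the same lemma all $w_l$ are integral, and
\[
\house{w_n}\,r^n\le M=\min\{\tau^2,\tau+1\}.
\]
As $r>\tau$, this forces $n=1$ and $\house{w_1}<\min\{\tau,2\}$. Hence $w_1=\pm1$.

If $w_0\ne0$, choose $\sigma\in\Hom(k)$ with $|\sigma(w_0)|\ge1$. Extend it so that the arguments of $\sigma(w_1\theta_i)$ and $\sigma(w_0)$ differ by at most $\pi/d$. Then $|\sigma(\beta)|\ge1+r\cos(\pi/d)>M$, which is impossible. So $\beta=\pm\theta_i$. This proves (ii), and (ii) implies $\Nh(\Os_K)=t$.
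\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weighted}]
For $j=1,2,3$ choose positive real numbers $c_{j,i}$ tending to $c_j$ as $i\to\infty$. We again build $K$ in rounds, with one step of each type per round. Consider the step of type $j$ in round $i$, with base field $k$, and write $c=c_{j,i}$. Choose a prime $m$ with $mc\ge i$ and $m^{1-\gamma}c/3\ge\max\{c,i\}$. Put
\[
w=\begin{cases}D^\gamma&\text{if }\gamma\ge0,\\ (D[k:\IQ])^\gamma&\text{if }\gamma<0,\end{cases}
\qquad H=c/w.
\]
Since $\gamma<1$ we have $dH/\log d\to\infty$. Let $L=k(\theta)$ be given by Proposition \ref{prop:types}, with $d>m$.

Every $\beta\in L\setminus k$ satisfies $(\deg\beta)^\gamma\ge w$, except possibly when $\gamma>0$, $j=2$ and $r=[L:k(\beta)]>1$. In that case $r\ge m$, and
\[
h_\gamma(\beta)\ge(D/r)^\gamma\, rH/3=r^{1-\gamma}c/3\ge\max\{c,i\}.
\]
Therefore $\delta_{h_\gamma}(L\setminus k)\ge(1-o(1))c$ in all cases. Moreover, all $\beta\in\Os_L\setminus k$ satisfy $h_\gamma(\beta)\ge i$ if $j=1$, and $\hbar_\gamma(\beta)\ge i$ if $j\le2$.

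For the upper bounds put $\theta'=\theta$ if $\gamma\ge0$. If $\gamma<0$, fix an integral generator $\omega$ of $k$ and put $\theta'=\theta+l\omega$, with an integer $0\le l\le[L:\IQ]^2$ such that $\IQ(\theta')=L$. This raises the height and the logarithm of the house by at most $O(\log d)$, which is $o(H)$ for $\gamma<0$. In both cases $(\deg\theta')^\gamma=w$, so $h_\gamma(\theta')\le(1+o(1))c$. If $j\ge2$, then $\theta'$ is integral. If $j=3$, then also $\hbar_\gamma(\theta')\le(1+o(1))c$.

Taking $d$ large in each step, we arrive at the following values, where $\approx$ means equality up to an error of at most $1/i$.
\[
\begin{array}{l|ccc}
 & j=1& j=2& j=3\\ \hline
\delta_{h_\gamma}(L\setminus k)&\approx c_{1,i}&\approx c_{2,i}&\approx c_{3,i}\\
\delta_{h_\gamma}(\Os_L\setminus\Os_k)&\ge i&\approx c_{2,i}&\approx c_{3,i}\\
\delta_{\hbar_\gamma}(\Os_L\setminus\Os_k)&\ge i&\ge i&\approx c_{3,i}
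\end{array}
\]
As $c_1\le c_2\le c_3$, the theorem follows from Lemma \ref{lem:tower}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
Let $K_i$ be generated over the given number field by the first $i$ roots. We have $d_i\to\infty$, and $p_i>\max\{d_1,\ldots,d_i\}$ for large $i$. So for large $i$ the prime $p_i$ differs from $d_i$ and is unramified in $K_{i-1}$. Proposition \ref{prop:radical} then gives
\[
\left(1-\frac1{d_i}\right)\left(\frac{\log p_i}{d_i}-\frac{\log d_i}{d_i-1}\right)\le\delta_h(K_i\setminus K_{i-1})\le\delta_h(\Os_{K_i}\setminus \Os_{K_{i-1}})\le\frac{\log p_i}{d_i}.
\]
Both ends tend to $2t$, and Lemma \ref{lem:tower} applies.
\end{proof}

\section{Small integers in extensions of large discriminant}

Radical extensions of large degree are not totally real, so Theorem \ref{thm:real} needs a substitute for Proposition \ref{prop:radical}. The following argument is an arithmetic analogue of Castelnuovo's method for bounding the genus of a curve, with the discriminant in the role of the genus.

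\begin{proposition}\label{prop:curve}
Let $k$ be a number field, and let $B,\kappa>0$. There are a number $d_0$ and a finite set $\mathcal F$ of irreducible polynomials in $k[x,y]$ with the following property. Suppose that $L=k(\theta)$ has degree $d\ge d_0$ over $k$, and that
\[
h(\theta)\le B,\qquad \log N(D_{L/k})\ge\kappa d^2[k:\IQ].
\]
Then every $\beta\in L$ with $h(\beta)\le B$ satisfies $F(\theta,\beta)=0$ for some $F\in\mathcal F$.
\end{proposition}

\begin{proof}
Let $F\in k[x,y]$ be a non-zero polynomial of least total degree $e$ with $F(\theta,\beta)=0$. It is irreducible. By Northcott's theorem it suffices to bound $e$ and the projective height of $F$.

The monomials in $\theta,\beta$ of degree less than $e$ are linearly independent over $k$, so $e(e+1)/2\le d$. Hence $e'=\lfloor2d/e\rfloor$ is at least $e$. Modulo $F$, the polynomials of degree at most $e'$ form a space of dimension
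\[
\binom{e'+2}2-\binom{e'-e+2}2=\frac{e(2e'-e+3)}2\ge\frac{e(e'+3)}2>d.
\]
So there is $G\in k[x,y]$, coprime to $F$ and of degree at most $e'$, with $G(\theta,\beta)=0$. Put $n=e+\deg G-2$, so that $n\le4d/e$.

Let $V_l$ be the $k$-span of the monomials in $\theta,\beta$ of degree at most $l$. We claim that $V_n=L$. The homogenisations $F^*,G^*$ have finitely many common zeros in $\mathbb P^2$. Choose a linear form $\Lambda$ over $k$ that vanishes at none of them. Modulo $\Lambda$, the forms $F^*,G^*$ become coprime binary forms. Their Sylvester matrix is invertible, so the ideal they generate contains all binary forms of degree $n+1$. Hence every ternary form of degree $n+1$ lies in $(F^*,G^*,\Lambda)$. Evaluating at $(\theta,\beta,1)$ gives
\[
V_n\subset V_{n+1}\subset\Lambda(\theta,\beta,1)V_n.
\]
Comparing dimensions we get $V_n=V_{n+1}$. So $V_n$ contains $1$ and is stable under multiplication by $\theta$, which proves the claim.

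Thus $L/k$ has a basis of monomials of degree at most $n$. For large $d$, Lemma \ref{lem:silverman} yields
\[
\frac{8Bd}{e}\ge2nB\ge\frac{\kappa d-\log d}2\ge\frac{\kappa d}4.
\]
Hence $e\le32B/\kappa$, and we may assume that $d>e^2$.

Consider the linear conditions that a polynomial of degree at most $e$ vanish at the $d$ conjugates of $(\theta,\beta)$ over $k$. The solution space over $\Qbar$ is Galois stable, so it is spanned by polynomials over $k$. By B\'ezout's theorem each of these has a factor in common with $F$, and so is a constant multiple of $F$. Each condition has height at most $2eB$. Lemma \ref{lem:cramer} now bounds the height of $F$.
\end{proof}

Congruence conditions eliminate all these curves except the graphs of integral polynomials.

\begin{proposition}\label{prop:poly}
Let $k$ be a number field, and let $B,\kappa>0$. There are a finite set $\mathcal R\subset\Os_k[x]$, positive integers $d_1$ and $A$, and a monic $g\in\IZ[x]$ with the following property. Let $f\in\IZ[x]$ be monic of degree $d\ge d_1$ and irreducible over $k$, with a root $\theta$ of height at most $B$. Suppose that
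\begin{enumerate}
\item[(i)] some prime $p\ge e^{\kappa d}$ divides the coefficient of $x^l$ in $f$ for all $l<d/2$, and $p^2\nmid f(0)$;
\item[(ii)] $f\equiv g$ modulo the ideal $(A,g^2)$ of $\IZ[x]$.
\end{enumerate}
Then every integer of $k(\theta)$ of height at most $B$ equals $R(\theta)$ for some $R\in\mathcal R$.
\end{proposition}

\begin{proof}
For large $d$ the prime $p$ is unramified in $k$. By (i) and Hensel's lemma, $f$ has an Eisenstein factor of degree at least $d/2$ over $k_\fp$ for each $\fp\mid p$. Hence
\[
\log N(D_{k(\theta)/k})\ge(d/2-1)[k:\IQ]\log p\ge\kappa d^2[k:\IQ]/4.
\]
Let $\mathcal F$ be given by Proposition \ref{prop:curve} for $k$, $B$ and $\kappa/4$. For large $d$ we can discard its members that do not involve $y$. Let $\mathcal R'$ be the set of $R\in k[x]$ such that $y-R(x)$ is proportional to a member of $\mathcal F$, and let $\mathcal F'$ consist of the remaining members. Put $\mathcal R=\mathcal R'\cap\Os_k[x]$.

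We claim that for each $F\in\mathcal F'$ there are infinitely many primes $\ell$ with the following property. There are $a\in\IZ$ and a prime $\fl$ of $k$ with $k_\fl=\IQ_\ell$ such that $F$ is $\fl$-integral and $F(a,y)$ has no root modulo $\fl$.

If $\deg_yF\ge2$, Hilbert's irreducibility theorem gives $a\in\IZ$ such that $F(a,y)$ is irreducible over $k$ of degree at least $2$. Its Galois group contains an element that fixes no root, and the claim follows from Chebotarev's theorem. Otherwise $F=Q(x)y-P(x)$, with $P,Q$ coprime and $Q$ non-constant. Then we take a large $\ell$ that splits completely in the splitting field of $Q$ over $k$, and we take for $a$ a root of $Q$ modulo $\fl$. This proves the claim.

Fix such data $\ell_F,\fl_F,a_F$ for each $F\in\mathcal F'$, with the $\ell_F$ pairwise distinct. Let $A$ be a squarefree integer divisible by all $\ell_F$, and such that $\mathcal R'\subset\Os_k[1/A][x]$. Fix $r\ge3$ larger than the degrees of all members of $\mathcal R'$. By the Chinese remainder theorem there is a monic $g$ of degree $r$ that is separable modulo each prime dividing $A$, with $g(a_F)\equiv0\pmod{\ell_F}$ for all $F$. By (ii), the roots of $g$ modulo such a prime are simple roots of $f$.

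Let $\beta\in k(\theta)$ be integral with $h(\beta)\le B$, and let $F\in\mathcal F'$. By Hensel's lemma, $k(\theta)$ embeds over $k$ into $k_{\fl_F}$ with $\theta\equiv a_F$. So $F(\theta,\beta)=0$ would give a root of $F(a_F,y)$ modulo $\fl_F$. We conclude that $\beta=R(\theta)$ for some $R\in\mathcal R'$.

Suppose that $R$ is not integral at a finite place $v$, necessarily dividing $A$. Let $c$ be a coefficient of $R$ with $|c|_v$ maximal. The reduction of $R/c$ is non-zero. It vanishes at the reductions of all roots of $f$, because all conjugates of $\beta$ are integral. This gives at least $r>\deg R$ distinct zeros, a contradiction. Hence $R\in\mathcal R$.
\end{proof}

\section{Proof of Theorem \ref{thm:real}}

We first construct the polynomials $f$. The method is that of R.~M.~Robinson \cite{RMR}, with congruence conditions added.

\begin{lemma}\label{lem:robinson}
Let $I=[\mu-2c,\mu+2c]$ with $\mu,c\in\IQ$ and $c>1$, and put $\kappa=(\log c)/5$. Let $A$ be a positive integer, let $g\in\IZ[x]$ be monic, and let $\ell\nmid A$ be a prime. For infinitely many $d$ there is a monic $f\in\IZ[x]$ of degree $d$ that is Eisenstein at $\ell$, satisfies \textup{(i)} and \textup{(ii)} of Proposition \ref{prop:poly}, and has a root strictly between any two consecutive points $\mu+2c\cos(\pi l/d)$, $0\le l\le d$.
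\end{lemma}

\begin{proof}
Let $\Phi_0=1$. For $n\ge1$ let $\Phi_n$ be the monic polynomial with $\Phi_n(\mu+2c\cos\varphi)=2c^n\cos n\varphi$. Explicitly,
\[
\Phi_d(x)=(x-\mu)^d+\sum_{1\le i\le d/2}(-c^2)^i\,\frac di\binom{d-i-1}{i-1}(x-\mu)^{d-2i}.
\]
So for fixed $l\ge1$ and large $d$, the coefficient of $x^{d-l}$ is a polynomial in $d$ with rational coefficients and no constant term. Fix $J$ with $2\ell c^{-J}<c-1$. Let $d$ be large, even, and so divisible that the coefficients of $x^{d-1},\ldots,x^{d-J}$ in $\Phi_d$ lie in $\ell\IZ$. Choose a prime $p\in[c^{d/5},2c^{d/5}]$, and put
\[
f=\Phi_d+\sum_{0\le l<d-J}z_l\Phi_l.
\]

We choose the real numbers $z_l$ in order of decreasing $l$. For $l\ge d/2$ we take $z_l\in[0,\ell)$ so that the coefficient of $x^l$ in $f$ lies in $\ell\IZ$. For $l<d/2$, a suitable $z_l\in[0,\ell^2p^2A)$ makes this coefficient an integer in any desired class modulo $\ell^2p^2A$. The classes modulo $\ell^2$ and $p^2$ secure the Eisenstein condition and (i). Condition (ii) amounts to prescribing the $2\deg g$ lowest coefficients modulo $A$ in terms of the higher ones, so it can be met as well.

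On $I$ we have, for large $d$,
\[
|f-\Phi_d|\le\frac{2\ell c^{d-J}}{c-1}+\frac{2\ell^2p^2Ac^{d/2}}{c-1}\le c^d+O(c^{9d/10})<2c^d.
\]
At the given points $\Phi_d$ takes the values $\pm2c^d$ alternately, so $f$ alternates in sign there.
\end{proof}

Next we determine which polynomials can produce integers of small house.

\begin{lemma}\label{lem:interval}
Let $T$ and $M$ be as in Theorem \ref{thm:real}, and let $s\in(T,M)\setminus\IZ$. Put $I=[0,s]$ in case \textup{(A)}, and $I=[\lceil s\rceil-s,s]$ in case \textup{(B)}. Let $k$ be a totally real number field, and let $R\in\Os_k[x]$ be non-constant with $\sigma(R)(I)\subset[0,M]$ for all $\sigma\in\Hom(k)$. Then $R=x$, or we are in case \textup{(B)} and $R=\lceil s\rceil-x$.
\end{lemma}

\begin{proof}
A totally real integer $\alpha$ with $\house{\alpha}<3/2$ is $0$, $\pm1$ or $\pm\sqrt2$, because $\alpha^2(\alpha^2-1)(\alpha^2-2)$ has house less than $1$. After translation by a rational integer, it follows that a totally real integer whose conjugates lie in an interval of length less than $2$ is rational.

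The length $|I|$ exceeds $T$ in case (A), and $T-1$ in case (B). In both cases $|I|>4$, $M/|I|<\sqrt2$ and $M-|I|<2$. Let $R$ have degree $n$ and leading coefficient $w$. Chebyshev's lower bound for the oscillation of a polynomial on an interval gives
\begin{equation}\label{eq:cheb}
4\,\house{w}\,(|I|/4)^n\le M.
\end{equation}
Hence $w=\pm1$.

Suppose $n=1$. The conjugates of $b=R(0)$ lie in an interval of length $M-|I|$, so $b\in\IZ$. If $R=x+b$, the endpoints of $I$ give $-1<b<1$, so $b=0$. If $R=b-x$ in case (A), then $b\in[s,M]$, an interval that contains no integer. In case (B) the map $x\mapsto\lceil s\rceil-x$ preserves $I$, so $R=b-x$ forces $b=\lceil s\rceil$.

It remains to exclude $n\ge2$. In case (B) this follows from \eqref{eq:cheb}, since $(T-1)^2/4>T+1$. In case (A) we have $s^4/64\ge(s-2)^2>M$, so $n\le3$. Also $s^2/4\le M<s+1$ gives $s<5$, and hence $M<5$. Consider the monic polynomial $U(y)=wR(y+2)$, and put $z=s-2>2$. Any two values on $[-2,z]$ of a given conjugate of $U$ differ by at most $M<\min\{5,z^2\}$.

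If $U=y^2+by+b_0$, the differences $U(\pm2)-U(0)=4\pm2b$ show that $\house{b}<1$, so $b=0$. Then $U(z)-U(0)=z^2$, which is too large.

If $U=y^3+by^2+b'y+b_0$, the differences $U(2)-U(-2)=16+4b'$ and $U(-1)-U(1)=-2-2b'$ show that $\house{b'+3}<1$, so $b'=-3$. Now $U(2)-U(1)=4+3b$ and $U(-1)-U(-2)=4-3b$ give $b=0$. Then
\[
U(z)-U(1)=z^2+(z-2)(z^2+z-1)>z^2,
\]
which is again too large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:real}]
We construct totally real number fields $\IQ=K_0\subset K_1\subset\cdots$, and let $K$ be their union. Suppose $k=K_{i-1}$ is given. Choose a rational non-integer $s\in(T,M)$ with $|s-s_i|<\epsilon_i/2$, and let $I$ be as in Lemma \ref{lem:interval}. Put $c=|I|/4>1$, $\kappa=(\log c)/5$ and $B=\log M$. Let $\mathcal R$, $A$ and $g$ be given by Proposition \ref{prop:poly}, and choose a prime $\ell\nmid A$ that is unramified in $k$.

Take $f$ from Lemma \ref{lem:robinson} with $d$ large, let $\theta$ be a root of $f$, and put $K_i=k(\theta)$. By Eisenstein's criterion, $f$ is irreducible over every conjugate of $k$. All its roots lie in the interior of $I$. So $K_i$ is totally real, $\theta$ is totally positive, and $h(\theta)\le B$.

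Let $X_i$ be the set of elements of $\Os_{K_i}^+\setminus k$ of house at most $M$. By Proposition \ref{prop:poly}, each of them equals $R(\theta)$ for a non-constant $R\in\mathcal R$. The conjugates of $R(\theta)$ are the values of all the polynomials $\sigma(R)$ at all the roots of $f$. These roots become dense in $I$ as $d\to\infty$, while the finite set $\mathcal R$ does not depend on $d$. So for large $d$, the relation $R(\theta)\in X_i$ implies $\sigma(R)(I)\subset[0,M]$ for all $\sigma$.

Lemma \ref{lem:interval} now gives $X_i=\{\theta\}$ in case (A), and $X_i=\{\theta,\lceil s\rceil-\theta\}$ in case (B). For large $d$, the houses of these numbers lie in $(s-\epsilon_i/2,s)$. Since every irrational element of $K$ lies in exactly one of the sets $K_i\setminus K_{i-1}$, the theorem follows.
\end{proof}

\end{document}
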